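\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multilevel Diversity Coding over Fading Channels and\\ Subspace Entropy Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In symmetrical multilevel diversity coding, each encoder output is either received or lost, and subset entropy inequalities show that superposition coding is optimal. A slowly fading channel instead delivers part of each eigenmode, along directions unknown to the transmitter. Two long-standing problems have this form: the diversity-multiplexing tradeoff with prioritized messages, and the distortion exponent of a Gaussian source. The first part of this paper derives entropy inequalities for randomly oriented subspaces. They yield the entire tradeoff region for two messages over any $M\times N$ Rayleigh channel, and for any number of messages over two scalar fading blocks. Superposition coding is optimal in both cases. The second part gives a converse for arbitrary joint source-channel codes that improves on the informed-transmitter bound. The distortion exponent of two scalar blocks at bandwidth ratio $b$ is shown to be exactly $\min\{2b,\sqrt{2b},2\}$. For $L$ blocks of an $M\times N$ channel, the exponent is determined to within $M+N-1$, and the bandwidth ratio needed for full diversity is shown to be asymptotic to $(M+N-1)\ln(L\min\{M,N\})$.
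\end{abstract}

\section{Introduction}
Symmetrical multilevel diversity coding (SMDC) asks that a decoder holding any $\alpha$ of $L$ encoder outputs recover the $\alpha$ most important sources. Roche, Yeung, and Hau \cite{RYH} and Yeung and Zhang \cite{YZ} proved that the sources may be coded separately without loss. Jiang, Marukala, and Liu \cite{JML} organized these converses around subset entropy inequalities, including that of Han \cite{Han} and a sliding-window inequality of their own.

In that model an output is received whole or not at all. Over a slowly fading channel at high signal-to-noise ratio (SNR), each eigenmode delivers only its most significant digits, down to a random depth. With several antennas, the directions of the eigenmodes are random as well. Multilevel diversity coding over such channels has been studied in two forms.

The first is \emph{diversity embedding} \cite{DT05,DCDA}, which extends the diversity-multiplexing tradeoff of Zheng and Tse \cite{ZT} to messages with different reliability requirements. Diggavi and Tse \cite{DT05} found the tradeoff region for channels with one degree of freedom, where it is successively refinable. They also showed that refinability fails for parallel channels \cite{DT06}. To our knowledge, the region has remained open for channels with more degrees of freedom.

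The second is the \emph{distortion exponent}, the best rate at which the expected distortion of a Gaussian source can decay with the SNR. Laneman et al.\ \cite{LMWA} studied it for two parallel channels. Caire and Narayanan \cite{CN}, G\"und\"uz and Erkip \cite{GE06,GE08}, and Bhattad, Narayanan, and Caire \cite{BNC} developed layered and hybrid schemes for the general case. The converse in these works reveals the channel to the transmitter. It is known to be tight for channels with one degree of freedom, and otherwise for small and for large bandwidth ratios. We know of no earlier converse that improves on it.

This paper treats both problems. The first part (Section~\ref{sec:mdc}) attaches to every code a family of submodular functions that obey an additional \emph{rotation} inequality. Two coding theorems follow.
\begin{itemize}
\item For two messages and one fading block with any numbers of antennas, the entire region is achieved by time sharing among three superposition modes (Theorem~\ref{thm:mimo}).
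\item For two scalar blocks, superposition coding achieves the entire region for any number of messages (Theorem~\ref{thm:two}).
\end{itemize}
The second part (Section~\ref{sec:dist}) applies the same functions to joint source-channel codes.
\begin{itemize}
\item For every block-fading channel, the distortion exponent is found to within an additive $M+N-1$, and the informed-transmitter bound is shown to be loose on an explicit interval (Theorem~\ref{thm:gen}). The bandwidth ratio needed for full diversity is found to first order (Theorem~\ref{thm:full}).
\item For two scalar blocks, the exponent is found exactly at every bandwidth ratio (Theorem~\ref{thm:sqrt}).
\end{itemize}
The exact distortion exponent of the other channels with several degrees of freedom is not determined here.

Several ingredients are borrowed. The iteration over priority levels follows \cite{RYH,JML}, and Lemma~\ref{lem:window} is a non-circular relative of the sliding-window inequality of \cite{JML}. Combining time sharing with superposition is the ``box'' scheme of \cite{BNC}. Conditioning on noisy copies of the source is due to Ozarow \cite{Oz}, and was developed for many levels in \cite{TMD,TDS}. The rotation inequality is similar in spirit to the finite-precision bounds of Davoodi and Jafar \cite{DJ}, although the setting and the proof are different.

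\section{Multilevel Diversity Coding over Fading Channels}\label{sec:mdc}
\subsection{Problem Statement and Superposition Coding}
\subsubsection{Problem Statement}
The channel has $L$ blocks of length $T$:
\begin{equation}
Y_l=\sqrt{\rho}\,H_lX_l+Z_l,\qquad l=1,\ldots,L,\qquad \sum_l\E\|X_l\|^2\le LMT.
\end{equation}
Here $X_l\in\mathbb{C}^{M\times T}$, and all entries of $H_l\in\mathbb{C}^{N\times M}$ and $Z_l$ are independent $\mathcal{CN}(0,1)$. Only the receiver knows $H=(H_1,\ldots,H_L)$. The block length $T$ may depend on $\rho$ in any way.

Fix diversity orders $LMN\ge d_1>\cdots>d_K>0$. A nonnegative tuple $(r_1,\ldots,r_K)$ is \emph{admissible} if there are codes for independent uniform messages $W_j\in\mathcal{W}_j$ such that, as $\rho\to\infty$,
\begin{equation}
\log|\mathcal{W}_j|\ge T(r_j-o(1))\log\rho,\qquad \Pr\{\hat W_j\ne W_j\}\le\rho^{-d_j+o(1)}.
\end{equation}
The region $\cR$ is the closure of the set of admissible tuples.

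Let $m:=\min\{M,N\}$ and $w_i:=M+N+1-2i$. A \emph{state} is an array $x\in[0,1]^{L\times m}$, and $|x|$ denotes the sum of its entries. We call $x_{l,i}$ the \emph{depth} of mode $i$ in block $l$. A state is \emph{sorted} if $x_{l,1}\ge\cdots\ge x_{l,m}$ for each $l$. For sorted states put
\begin{equation}
d(x):=\sum_{l,i}w_i(1-x_{l,i}),
\end{equation}
and define $d(x)$ for other states by sorting each block. Let $\cX(d):=\{x:d(x)\le d\}$.

Let $\lambda_{l,1}\ge\cdots\ge\lambda_{l,m}$ be the nonzero eigenvalues of $H_l^*H_l$. The state of the channel has entries $\log_\rho(\rho\lambda_{l,i})$, clipped to $[0,1]$. For sorted $x$, let $E_x$ be the event that $\rho\lambda_{l,i}\le\rho^{x_{l,i}}$ for all $l,i$. The eigenvalue estimates of \cite{ZT} give
\begin{equation}
\Pr\{\text{the state is not in }\cX(d)\}\le\rho^{-d+o(1)},\qquad \Pr\{E_x\}=\rho^{-d(x)+o(1)}.\label{eq:zt}
\end{equation}

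Let $J:=Lm$, and let $\omega_1\ge\cdots\ge\omega_J$ list each $w_i$ a total of $L$ times. Put $D_j:=\sum_{i>j}\omega_i$, so that $D_0=LMN$ and $D_J=0$. The single-message tradeoff $r^*(d):=\min_{x\in\cX(d)}|x|$ is the piecewise linear function with $r^*(D_j)=j$.

\subsubsection{Superposition Coding Rate Region}
\begin{prop}\label{prop:sup}
Define $C_1,\ldots,C_K$ in either of the following ways.
\begin{itemize}
\item[a)] For a bounded random vector $0=s_0\le s_1\le\cdots\le s_K$, let
\[
C_j:=\min_{x\in\cX(d_j)}\E\sum_{l,i}\left[(x_{l,i}-s_{j-1})^+-(x_{l,i}-s_j)^+\right].
\]
\item[b)] If $M=N=1$, take densities $f_j\ge0$ on $[0,1]$ with $\sum_jf_j\le1$, put $F_j(z):=\int_0^zf_j$, and let
\[
C_j:=\min_{x\in\cX(d_j)}\sum_lF_j(x_l).
\]
\end{itemize}
For every $\epsilon>0$ and all large $\rho$, there are codes with $K$ layers, of multiplexing gains $(C_j-\epsilon)^+$, with the following property. For each $j$, the probability that the state is in $\cX(d_j)$ and one of the first $j$ layers is decoded wrongly tends to zero as $T\to\infty$. Consequently, $\cR$ contains every nonnegative tuple with
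\begin{equation}
\sum_{i\le j}r_i\le\sum_{i\le j}C_i,\qquad j=1,\ldots,K.\label{eq:cum}
\end{equation}
\end{prop}

\begin{proof}
a) After rounding, we may assume that $s$ takes finitely many values. Divide the $T$ columns among these values in proportion to their probabilities. Send the sum of $K$ independent Gaussian codewords, where the $j$th has entries of variance $\rho^{-s_{j-1}}/K$ in the columns assigned to $s$. Decode the layers in order, treating later ones as noise. In such a column, an eigenvalue $\lambda=\rho^{\xi-1}$ contributes to layer $j$ a mutual information of at least
\[
\log(1+\rho^{\xi-s_{j-1}}/K)-\log(1+\rho^{\xi-s_j})\ge\left[(\xi-s_{j-1})^+-(\xi-s_j)^+\right]\log\rho-\log 2K.
\]
The bracket is nondecreasing in $\xi$ and vanishes for $\xi\le0$, so it is at least its value at the clipped depth. Since $\cX(d_j)\subseteq\cX(d_i)$ for $i\le j$, the claim follows by random coding.

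b) In each block separately, superpose $\nu$ Gaussian codewords of variances $\rho^{-(z-1)/\nu}/\nu$, $z=1,\ldots,\nu$. By the same calculation, each can carry $\nu^{-1}\log\rho-O(1)$ bits per symbol, and the $z$th is decoded whenever $x_l\ge z/\nu$. Give layer $j$ the fraction $\nu[F_j(z/\nu)-F_j((z-1)/\nu)]$ of the bits of the $z$th codeword, and protect each layer by a maximum distance separable code. In state $x$, the received symbols of layer $j$ have multiplexing gain at least $\sum_lF_j(x_l)-L/\nu$. Take $\nu$ large.

Finally, \eqref{eq:cum} allows each $W_j$ to be placed in layers $1,\ldots,j$. Its error probability is then bounded by \eqref{eq:zt}.
\end{proof}

\subsection{Entropy Profiles and a Rotation Inequality}
Let $\be_i$ denote the unit vector of a mode $i$. A \emph{profile} is a function $h$ on the states, with $h(0)=0$, that is invariant under permuting the blocks and under permuting the modes of a block, and that satisfies the following for $\delta>0$.
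\begin{itemize}
\item[(P1)] $0\le h(x+\delta\be_i)-h(x)\le\delta$.
\item[(P2)] This increment does not increase when any other coordinate of $x$ increases.
\item[(P3)] If $i\ne j$ are modes of the same block and $x_i\ge x_j$, then
\[
h(x+\delta\be_i+\delta\be_j)-h(x+\delta\be_i)\le h(x+\delta\be_i)-h(x).
\]
\end{itemize}
Property (P2) is submodularity. Property (P3) is the rotation inequality. It holds because two observations along slightly different strong directions also reveal digits in the weak direction.

\begin{theorem}[Entropy profiles]\label{thm:prof}
For each $\rho$, let $X$ be a channel input, and let $A_0-A_1-\cdots-A_K-X$ be a Markov chain with $A_0$ constant, independent of the fading and the noise. For sorted $x$ put
\[
\iota_j(x):=\liminf_{\rho\to\infty}\frac{I(A_j;Y|A_{j-1},H,E_x)}{T\log\rho},
\]
where the conditioning is on the occurrence of $E_x$. Then there are profiles $h_0,\ldots,h_K$ such that each $h_{j-1}-h_j$ is nondecreasing and
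\[
h_{j-1}(x)-h_j(x)\ge\inf\{\iota_j(x'):d(x')=d(x)\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app}. For an admissible tuple, take $A_j=(W_1,\ldots,W_j)$. If $d(x)<d_j$, then by \eqref{eq:zt} the error probability for $W_j$ given $E_x$ tends to zero. Fano's inequality gives $\iota_j(x)\ge r_j$. By continuity of the profiles,
\begin{equation}
h_{j-1}(x)-h_j(x)\ge r_j,\qquad\forall x\in\cX(d_j).\label{eq:dec}
\end{equation}

The converse for SMDC with equal rates carries over to profiles. Let $c^{(j)}$ be the state in which $j$ modes have depth $1$, spread over the blocks as evenly as possible, and the rest have depth $0$. Then $d(c^{(j)})=D_j$.

\begin{lemma}\label{lem:han}
If profiles $h_0,\ldots,h_J$ satisfy $h_{j-1}(c^{(j)})-h_j(c^{(j)})\ge r_j$ for all $j$, then $\sum_jr_j/j\le1$.
\end{lemma}

\begin{proof}
For $1\le j<J$, the state $c^{(j+1)}$ has two full modes such that deleting either one leaves a permuted copy of $c^{(j)}$, and deleting both leaves a permuted copy of $c^{(j-1)}$. If $L$ divides $j$, take two modes of the fullest block. Otherwise take one mode from each of two fullest blocks.

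By (P2), $h(c^{(j)})$ is therefore concave in $j$ for every profile $h$. Hence $h(c^{(j)})/j$ is nonincreasing, and
\[
\frac{h_{j-1}(c^{(j)})}{j}\ge\frac{r_j}{j}+\frac{h_j(c^{(j)})}{j}\ge\frac{r_j}{j}+\frac{h_j(c^{(j+1)})}{j+1}.
\]
Iterate, starting from $h_0(c^{(1)})\le1$ and ending with $h_J\ge0$.
\end{proof}

In particular, time sharing is optimal when all diversity orders are among the corner values $D_j$. Between the corners, partial depths matter.

\subsection{Two Messages over a Multiple-Antenna Channel}
In this subsection $L=1$, so states are vectors in $[0,1]^m$.

\subsubsection{A Subspace Entropy Inequality}
Fix an integer $0\le k<m$ and a number $0\le y<1$. Let $c:=(1,\ldots,1,y,0,\ldots,0)$, with $k$ ones. Put $q:=k+y$ and $V(x):=\sum_i(x_i-y)^+$.

\begin{theorem}[A subspace entropy inequality]\label{thm:ineq}
For every profile $h$, every $\mu\ge1$, and every state $x$ with $|x|\ge q$,
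\begin{equation}
h(x)-\mu h(c)\le\max\left\{|x|-\mu q,\ V(x)-\mu k(1-y),\ 0\right\}.\label{eq:ineq}
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $x$ is sorted. We first treat the case $x\ge c$ coordinatewise.

By continuity, we may assume that all depths of $x$ and $c$ are multiples of $\delta=1/\nu$. Call the interval $[(z-1)\delta,z\delta]$ of mode $i$ the \emph{cell} $(i,z)$. Starting from $0$, build $c$ one cell at a time, completing mode $1$, then mode $2$, and so on. Call these cells \emph{old}. Then add the remaining, \emph{new}, cells of $x$ one at a time. The \emph{gain} of a cell is the increment of $h$ when it is added.

We claim that a new cell $(j,z)$ has no larger gain than any old cell $(i,z')$ with $z'\ge z$. Since $c_j\le(z-1)\delta<z'\delta\le c_i$, we have $j>i$. So mode $j$ was still empty when $(i,z')$ was added.

Take the state just before $(i,z')$ was added, and raise its $j$th coordinate to $(z-1)\delta$. Call the result $p$, and note that $p_i\ge p_j$. The state just before $(j,z)$ was added dominates $p+\delta\be_i$ and agrees with it in coordinate $j$. Applying (P2), (P3), and (P2) in turn,
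\[
\mathrm{gain}(j,z)\le h(p+\delta\be_i+\delta\be_j)-h(p+\delta\be_i)\le h(p+\delta\be_i)-h(p)\le\mathrm{gain}(i,z').
\]
This proves the claim.

Let $\phi$ be piecewise linear with $\phi(0)=0$. Let its increment over $[(z-1)\delta,z\delta]$ be the largest gain of a new cell of depth index at most $z$, or $0$ if there is none. Then $\phi$ is convex with slopes in $[0,1]$. By the claim and by construction,
\[
h(c)\ge\sum_i\phi(c_i),\qquad h(x)-h(c)\le\sum_i\phi(x_i)-\sum_i\phi(c_i).
\]
Since $\mu\ge1$, it follows that $h(x)-\mu h(c)\le\sum_i\phi(x_i)-\mu\sum_i\phi(c_i)$. On $[0,1]$, the function $\phi$ is a convex combination of the functions $(\,\cdot-s)^+$ with $s\in[0,1]$. Hence
\[
h(x)-\mu h(c)\le\max_{s\in[0,1]}\Big[\sum_i(x_i-s)^+-\mu\sum_i(c_i-s)^+\Big].
\]
The bracket is convex in $s$ on $[0,y]$ and on $[y,1]$. So the maximum is attained at $s\in\{0,y,1\}$, which gives \eqref{eq:ineq}.

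For general $x$, we first note that $h$ is Schur convex. It is Lipschitz, and (P3) gives $\partial_ih\ge\partial_jh$ at every point of differentiability with $x_i>x_j$. Thus $h$ is nondecreasing in the direction $\be_i-\be_j$ on almost every segment in $\{x_i\ge x_j\}$, and on every such segment by continuity. Together with symmetry, this is Schur convexity.

Let $V':=\max\{V(x),k(1-y)\}$, and define $x'$ through its partial sums
\[
P_j:=\min\{j,\ jy+V',\ |x|\},\qquad j=0,\ldots,m.
\]
The sequence $P_j$ is concave, so $x'$ is a sorted state. The partial sums of $x$ are at most $P_j$, and $P_m=|x|$. Hence $x'$ majorizes $x$ and $h(x)\le h(x')$.

Moreover, $P_k=k$ and $P_{k+1}\ge q$, so $x'\ge c$. Also $V(x')=\max_j(P_j-jy)\le V'$. Apply the first case to $x'$ and observe that
\[
V'-\mu k(1-y)\le\max\{V(x)-\mu k(1-y),\ 0\}.
\]
This gives \eqref{eq:ineq} for $x$.
\end{proof}

\subsubsection{Optimality of Superposition Coding}
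Write $r^*(d_1)=q=k+y$ as above, so that $d(c)=d_1$. For $0\le\alpha\le\beta\le1$, define
\begin{align}
C_1(\alpha,\beta)&:=(1-\alpha)(k+1)y+(1-\beta)k(1-y),\\
C_2(\alpha,\beta)&:=\min_{x\in\cX(d_2)}\sum_i\left[\alpha\min\{x_i,y\}+\beta(x_i-y)^+\right].
\end{align}

\begin{theorem}\label{thm:mimo}
For $L=1$, $K=2$, and all $M,N$, the region $\cR$ consists of the nonnegative pairs such that, for some $0\le\alpha\le\beta\le1$,
\begin{equation}
r_1\le C_1(\alpha,\beta),\qquad r_1+r_2\le C_1(\alpha,\beta)+C_2(\alpha,\beta).\label{eq:reg}
\end{equation}
\end{theorem}

\begin{proof}
For achievability, apply Proposition~\ref{prop:sup}a) with $s_2=1$, and with $s_1$ equal to $0$, $y$, $1$ with probabilities $\alpha$, $\beta-\alpha$, $1-\beta$. Layer $2$ then has gain $C_2(\alpha,\beta)$. Layer $1$ has gain $\min_{x\in\cX(d_1)}\E\sum_i\min\{x_i,s_1\}$, and its value at $x=c$ is $C_1(\alpha,\beta)$. It remains to show that $c$ attains this minimum.

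For sorted $x$ we have $\sum_i\min\{x_i,s\}=\min_j[js+\sum_{i>j}x_i]$. So it is enough to show that $\sum_{i>j}(x_i-c_i)\ge0$ for all $j$ and all sorted $x\in\cX(d_1)$. This is clear for $j>k$. For $j\le k$,
\[
w_{k+1}\sum_{i>j}(x_i-c_i)\ge\sum_{i>j}w_i(x_i-c_i)\ge\sum_iw_i(x_i-c_i)\ge0.
\]
The first step uses $(w_{k+1}-w_i)(x_i-c_i)\ge0$ for every $i$. The second uses $x_i\le1=c_i$ for $i\le j$, and the third uses $d(x)\le d(c)$.

For the converse, \eqref{eq:dec} and (P1) give $r_1\le q-h_1(c)$, and $r_2\le h_1(x)$ for every $x\in\cX(d_2)$. Such an $x$ has $|x|\ge q$. For $\mu\ge1$, Theorem~\ref{thm:ineq} therefore yields
\begin{align*}
\mu r_1+r_2&\le\max\left\{|x|,\ \mu(k+1)y+V(x),\ \mu q\right\}\\
&=\max_{0\le\alpha\le\beta\le1}\Big\{\mu C_1(\alpha,\beta)+\sum_i\left[\alpha\min\{x_i,y\}+\beta(x_i-y)^+\right]\Big\}.
\end{align*}
The equality holds because the three terms correspond to the vertices $(\alpha,\beta)=(1,1),(0,1),(0,0)$.

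The expression in braces is affine in $(\alpha,\beta)$ and convex in $x$. The sorted states in $\cX(d_2)$ form a compact convex set. Minimizing over $x$ and using the minimax theorem, we obtain
\begin{equation}
\mu r_1+r_2\le\max_{\alpha,\beta}\left[\mu C_1(\alpha,\beta)+C_2(\alpha,\beta)\right],\qquad\forall\mu\ge1.\label{eq:hyp}
\end{equation}

Since $C_1$ is affine and $C_2$ is concave, the set defined by \eqref{eq:reg} is compact and convex. It is also closed under decreasing either rate. Its supporting lines with normal $(\mu,1)$ and $\mu\ge1$ are those in \eqref{eq:hyp}. The constraints with $0\le\mu<1$ follow from the case $\mu=1$, because the set contains $(0,C_1+C_2)$. The constraint with normal $(1,0)$ follows by letting $\mu\to\infty$. Hence $(r_1,r_2)$ lies in the set.
\end{proof}

For example, with $M=N=2$, $d_1=5/2$, and $d_2=1$, the region is
\[
r_1\le\tfrac12,\qquad r_1+r_2\le1,\qquad 2r_1+r_2\le\tfrac43.
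\]
The theorem also shows how completely refinability can fail. If $r_1=r^*(d_1)\ge1$, then $\alpha=\beta=0$, so $r_2=0$ however small $d_2$ is.

\subsection{Any Number of Messages over Two Blocks}
Now let $L=2$ and $M=N=1$, so that $d(x)=2-x_1-x_2$.

\begin{theorem}\label{thm:two}
For two scalar blocks and every $K$, the region $\cR$ is the closure of the set of tuples satisfying \eqref{eq:cum} for some choice of densities in Proposition~\ref{prop:sup}b).
\end{theorem}

\begin{proof}
Only the converse is needed. We build the densities from the profiles in \eqref{eq:dec}. Fix $\nu$ and write $g_j(a,a'):=h_j(a/\nu,a'/\nu)$ for integers $0\le a,a'\le\nu$. Let $t_j:=\lceil\nu(2-d_j)\rceil$ and $\pi_j(z):=\min\{\nu,(t_j-z)^+\}$. For $z=1,\ldots,\nu$, define
\[
\gamma_0(z):=1/\nu,\qquad\gamma_j(z):=g_j(z,\pi_j(z))-g_j(z-1,\pi_j(z)).
\]
Put $\Phi_j(a):=\sum_{z\le a}\gamma_j(z)$. By (P1), (P2), and the monotonicity of $h_{j-1}-h_j$, we have $0\le\gamma_j\le\gamma_{j-1}$.

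For $j\ge1$, the quantity
\[
\sigma_j:=g_j(a,a')-\Phi_j(a)-\Phi_j(a')
\]
is constant on the line $a+a'=t_j$. Indeed, passing from $(a,a')$ to $(a-1,a'+1)$ through $(a-1,a')$ changes $g_j$ by $\gamma_j(a'+1)-\gamma_j(a)$.

Consider a monotone lattice path, and a step on it that raises one coordinate to $z$. If the step ends on or below the line, the other coordinate is at most $\pi_j(z)$, so by (P2) the step gains at least $\gamma_j(z)$. Summing from the origin gives $\sigma_j\ge0$. If the step starts on or above the line, the other coordinate is at least $\pi_j(z)$, so the step gains at most $\gamma_j(z)$. Therefore
\begin{equation}
g_j(a,a')\le\sigma_j+\Phi_j(a)+\Phi_j(a')\qquad\text{whenever }a+a'\ge t_j.\label{eq:above}
\end{equation}
By (P1), this also holds for $j=0$ with $\sigma_0:=t_0:=0$.

Let $f_j:=\nu(\gamma_{j-1}(z)-\gamma_j(z))$ on the $z$th interval of length $1/\nu$. These densities are nonnegative and sum to at most $1$. On the line $a+a'=t_j$, \eqref{eq:above} for $j-1$ and \eqref{eq:dec} give
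\[
F_j(a/\nu)+F_j(a'/\nu)\ge g_{j-1}(a,a')-\sigma_{j-1}-g_j(a,a')+\sigma_j\ge r_j+\sigma_j-\sigma_{j-1}.
\]
Rounding a state of $\cX(d_j)$ up to the grid gives a point on or above this line, and changes $F_j(x_1)+F_j(x_2)$ by at most $2/\nu$. Hence $C_j\ge r_j+\sigma_j-\sigma_{j-1}-2/\nu$. Summing and using $\sigma_j\ge0$ gives \eqref{eq:cum} up to an error $2K/\nu$. Let $\nu\to\infty$.
\end{proof}

\section{The Distortion Exponent}\label{sec:dist}
\subsection{Problem Statement}
Let $S$ consist of $n$ independent $\mathcal{CN}(0,1)$ samples. An arbitrary encoder maps $S$ to a channel input of block length $T\le bn$, and the receiver forms an estimate $\hat S$. An exponent $\Delta$ is \emph{achievable} if there are codes with
\[
\frac1n\E\|S-\hat S\|^2\le\rho^{-\Delta+o(1)}.
\]
Let $\Delta^*(b)$ be the supremum of the achievable exponents. Our $b$ counts uses of one block, so the bandwidth ratio of \cite{GE08,BNC} equals $Lb$.

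In this notation, the informed-transmitter bound \cite{CN,GE08} is
\begin{equation}
\Delta^*(b)\le\Delta_{\rm inf}(b):=\min_{0\le j\le J}(D_j+jb).
\end{equation}
It allows the full exponent $LMN$ as soon as $b\ge M+N-1$. The full exponent is known to be achieved for $b\ge LMN$ \cite{GE08,BNC}.

The next two propositions connect the problem to Section~\ref{sec:mdc}.

\begin{prop}\label{prop:ach}
Let $0<\Delta\le D_0$. Suppose that for every $K$, with $d_j=\Delta(1-j/K)$, Proposition~\ref{prop:sup} provides $C_j\ge\Delta/(Kb)$ for $j=1,\ldots,K-1$. Then $\Delta^*(b)\ge\Delta$.
\end{prop}

\begin{proof}
The Gaussian source is successively refinable \cite{EC}. Send its $j$th refinement in layer $j$, and let the receiver use the layers $j$ for which the state lies in $\cX(d_j)$. For fixed $\rho$, take $n$ so large that decoding errors contribute negligibly.

With $j$ layers, the distortion is $\rho^{-j\Delta/K}$, up to an arbitrarily small loss in the exponent. By \eqref{eq:zt}, the receiver stops at $j$ layers with probability at most $\rho^{-d_{j+1}+o(1)}$, where $d_K=0$. Thus $\Delta^*(b)\ge\Delta(1-1/K)$ for every $K$.
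\end{proof}

\begin{prop}\label{prop:conv}
Let $\Delta$ be achievable, and let $\Delta=d_0>d_1>\cdots>d_K\ge0$. Then there are profiles satisfying \eqref{eq:dec} with $r_j=(d_{j-1}-d_j)/b$.
\end{prop}

\begin{proof}
Put $v_j:=\rho^{-(\Delta-d_j)}$. Let $A_K$ be $S$ plus independent Gaussian noise of variance $v_K$ per sample. For $j=K,\ldots,2$, obtain $A_{j-1}$ from $A_j$ by adding independent Gaussian noise of variance $v_{j-1}-v_j$. Let $A_0$ be constant.

For $j\ge2$, the conditional variance of a sample of $A_j$ given $A_{j-1}$ is
\[
\frac{(1+v_j)(v_{j-1}-v_j)}{1+v_{j-1}},
\]
which is at least $v_{j-1}/4$ for large $\rho$. For $j=1$ it is at least $v_0=1$.

Let $x\in\cX(d_j)$ be sorted. By \eqref{eq:zt}, the distortion given $E_x$ is at most $\rho^{-\Delta+d_j+o(1)}$. So given $E_x$, the vector $A_j-\hat S$ has mean square at most $v_j\rho^{o(1)}$ per sample. The maximum-entropy property of the Gaussian law gives
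\[
I(A_j;Y|A_{j-1},H,E_x)\ge n\log\frac{v_{j-1}/4}{v_j\rho^{o(1)}}=n(d_{j-1}-d_j-o(1))\log\rho.
\]
Since $n\ge T/b$, Theorem~\ref{thm:prof} completes the proof.
\end{proof}

\subsection{General Block-Fading Channels}
Let $\Delta_-(b)$ and $\Delta_+(b)$ be the largest values of $\Delta\in[0,D_0]$ satisfying, respectively,
\begin{equation}
\int_0^\Delta\frac{dt}{r^*(t)}\le b\qquad\text{and}\qquad\int_0^\Delta\frac{dt}{\lceil r^*(t)\rceil}\le b.
\end{equation}
The first is the exponent of progressive transmission \cite{GE08}.

\begin{theorem}\label{thm:gen}
For all $L,M,N$, and $b$,
\[
\Delta_-(b)\le\Delta^*(b)\le\Delta_+(b)\le\Delta_-(b)+M+N-1.
\]
Moreover, $\Delta_+(b)<\Delta_{\rm inf}(b)$ whenever $\omega_J/J<b<\sum_{j=1}^J\omega_j/j$.
\end{theorem}

\begin{proof}
For the first inequality, take $\Delta=\Delta_-(b)$ in Proposition~\ref{prop:ach}, and devote the fraction $\Delta/(Kb\,r^*(d_j))$ of the columns to layer $j$ alone. These fractions sum to at most $1$, because $r^*$ is decreasing.

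For the second, let $\Delta$ be achievable. Then $\Delta\le D_0$; otherwise Proposition~\ref{prop:conv} with $d_1=D_0$ would contradict $h_0(0)=h_1(0)=0$. Apply Proposition~\ref{prop:conv} at those levels $D_j$ that are below $\Delta$, and repeat $h_0$ at the other levels. Lemma~\ref{lem:han} gives
\[
\sum_{j=1}^J\frac{(\Delta-D_j)^+-(\Delta-D_{j-1})^+}{j}\le b.
\]
The left side is $\int_0^\Delta dt/\lceil r^*(t)\rceil$, since $\lceil r^*\rceil=j$ on $(D_j,D_{j-1})$.

For the third, recall that $\omega_1=M+N-1$. All slopes of $r^*$ have magnitude at least $1/\omega_1$, so $\lceil r^*(t)\rceil\le r^*(t-\omega_1)$ for $t\ge\omega_1$. If $\Delta_+\ge\omega_1$, this gives $\int_0^{\Delta_+-\omega_1}dt/r^*(t)\le b$, and hence $\Delta_-\ge\Delta_+-\omega_1$. If $\Delta_+<\omega_1$, there is nothing to prove.

Finally, let $b$ lie in the stated interval. Its upper end ensures that $\Delta_+<D_0$. Suppose that $\Delta_+\ge D_j+jb$ for some $j\ge1$. The integral of $1/\lceil r^*\rceil$ over $[D_j,\Delta_+]$ is then already at least $b$. This forces $D_j=0$ and $\lceil r^*\rceil=J$ on $(0,Jb)$. Thus $Jb\le\omega_J$, a contradiction.
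\end{proof}

For the $2\times2$ channel with $L=1$, the theorem gives $\Delta^*(b)\le b+\frac12$ for $b\ge\frac12$. The informed-transmitter bound is $b+1$ for $1\le b\le3$.

\begin{theorem}\label{thm:full}
Let $b^*:=\inf\{b:\Delta^*(b)=LMN\}$. For every $\epsilon\in(0,1)$,
\[
\omega_1(\ln J-2)\le b^*\le\frac{\omega_1\ln(J/\epsilon)}{1-\epsilon}.
\]
Hence $b^*=(1+o(1))(M+N-1)\ln(Lm)$ as $Lm\to\infty$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gen} gives $b^*\ge\sum_j\omega_j/j$. Since $\omega_1-\omega_j\le2j/L$, this is at least $\omega_1\ln J-2m$, and $m\le\omega_1$.

For the upper bound we use a truncated linear weighting, a device familiar from the merging of dependent $p$-values \cite{VW}. Put
\[
\theta_0:=\epsilon/D_0,\qquad B:=(1-\epsilon)/\omega_1,\qquad\Lambda:=\ln(1+B/\theta_0).
\]
Since $D_0\le J\omega_1$, we have $\Lambda\le\ln(J/\epsilon)$. Let $\theta$ have density $1/(\Lambda\theta)$ on $[\theta_0,\theta_0+B]$. In Proposition~\ref{prop:sup}a), take $s_j=\theta u_j$ with $u_j:=jD_0/K$, and take $d_j=D_0-u_j$.

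A mode of depth at least $s_j$ contributes $\theta D_0/K$ to layer $j$. The gain of layer $j$ in state $x$ is therefore at least
\begin{equation}
\frac{D_0}{K\Lambda}\sum_{l,i}\min\left\{(x_{l,i}/u_j-\theta_0)^+,\ B\right\}.\label{eq:win}
\end{equation}
For sorted $x\in\cX(d_j)$ we have $\sum_{l,i}w_ix_{l,i}\ge u_j$, and so
\[
\sum_{l,i}(x_{l,i}/u_j-\theta_0)^+\ge\frac{1-D_0\theta_0}{\omega_1}=B.
\]
The sum in \eqref{eq:win} is thus at least $B$, and $C_j\ge D_0B/(K\Lambda)$. Proposition~\ref{prop:ach} now gives $\Delta^*(b)=D_0$ for $b\ge\Lambda/B$.
\end{proof}

\subsection{Two Scalar Blocks}
Let $L=2$ and $M=N=1$. Here the gap in Theorem~\ref{thm:gen} can be closed.

\subsubsection{A Sliding-Window Inequality}
Lay the digits of the two blocks along a line, with the most significant digits meeting at the origin. A window $[p,p+t]$, extended to the origin if necessary, then describes a state. For integers $0\le t\le2\nu$, define
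\begin{equation}
\Psi_t(h):=\sum_{p=-\nu}^{\nu-t}h\left(\frac{(-p)^+}{\nu},\frac{(p+t)^+}{\nu}\right).
\end{equation}
This sum has $2\nu-t+1$ terms, and each of its states has $|x|\ge t/\nu$.

\begin{lemma}\label{lem:window}
Every profile satisfies $\nu+1\ge\Psi_0(h)\ge\Psi_1(h)\ge\cdots\ge\Psi_{2\nu}(h)\ge0$.
\end{lemma}

\begin{proof}
By (P1), $\Psi_0(h)\le\sum_{p=-\nu}^{\nu}|p|/\nu=\nu+1$.

Write $g(a,a'):=h(a/\nu,a'/\nu)$ and $a_0:=(t-\nu)^+$. Passing from $t$ to $t+1$ deletes the last window and extends each of the others to the right. Only extensions beyond the origin change the state. Hence
\[
\Psi_{t+1}(h)-\Psi_t(h)=\sum_{z=a_0}^{\nu-1}\left[g((t-z)^+,z+1)-g((t-z)^+,z)\right]-g(a_0,\nu).
\]
Since $(t-z)^+\ge a_0$, (P2) bounds each bracket by $g(a_0,z+1)-g(a_0,z)$. The resulting sum telescopes to at most $g(a_0,\nu)$.
\end{proof}

\subsubsection{The Optimal Exponent}
\begin{theorem}\label{thm:sqrt}
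For two scalar Rayleigh blocks,
\[
\Delta^*(b)=\min\{2b,\ \sqrt{2b},\ 2\}.
\]
\end{theorem}

\begin{proof}
The bounds $2b$ and $2$ follow from Theorem~\ref{thm:gen}. Let $\Delta$ be a positive rational achievable exponent, and choose $\nu$ so that $K:=\nu\Delta$ is an integer. Apply Proposition~\ref{prop:conv} with $d_j=\Delta-j/\nu$, and put $t_j:=\nu(2-d_j)$.

The sum $\Psi_{t_j}$ has $K-j+1$ terms, all at states in $\cX(d_j)$. Thus
\[
\Psi_{t_j}(h_{j-1})\ge\Psi_{t_j}(h_j)+\frac{K-j+1}{\nu b}.
\]
Alternating this inequality with Lemma~\ref{lem:window} gives $\nu+1\ge K(K+1)/(2\nu b)$. Letting $\nu\to\infty$ yields $\Delta^2\le2b$.

For achievability, first let $\frac12\le b\le2$ and $\Delta=\sqrt{2b}$. Put $\tau:=\Delta(2-\Delta)$, so that $1-\tau=(\Delta-1)^2$. To each $t\in[0,\Delta]$ attach a random multiset $P_t$ of one or two numbers in $[0,1]$ with sum $t$, as follows.
\begin{itemize}
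\item With probability $1-\tau$, let $P_t=\{t/2,t/2\}$.
\item With probability $\tau$, let $P_t=\{t\}$ if $t\le1$. If $t>1$, let $P_t=\{p,t-p\}$ with $p=\frac{\Delta(t-1)}{2(\Delta-1)}$.
\end{itemize}
As $t$ runs from $1$ to $\Delta$, the number $p$ runs from $0$ to $\Delta/2$, and $t-p$ runs from $1$ down to $\Delta/2$.

Integrate over $t\in[0,\Delta]$, and consider the expected number of elements of $P_t$ per unit length. On $(0,\Delta/2)$ it equals
\[
4(\Delta-1)^2+\tau+2(2-\Delta)(\Delta-1)=\Delta^2.
\]
On $(\Delta/2,1)$ it equals $\tau+2\Delta(\Delta-1)=\Delta^2$. So the density is $2b$ throughout.

Let $N_t(z)$ be the number of $p\in P_t$ with $1-p\le z$. With $d_j=\Delta(1-j/K)$, define
\[
F_j(z):=\frac{1}{2b}\int_{d_j}^{d_{j-1}}\E N_t(z)\,dt.
\]
By the preceding calculation, these functions have densities that sum to at most $1$.

Let $x\in\cX(d_j)$ and $t\ge d_j$, and write $a_l:=1-x_l$, so that $a_1+a_2\le t$. If $P_t=\{t\}$, then $a_1\le t$ and $a_2\le t$. If $P_t=\{p,p'\}$, then at least one of $a_1\le p$ and $a_2\le p'$ holds, and at least one of $a_1\le p'$ and $a_2\le p$ holds. In either case $N_t(x_1)+N_t(x_2)\ge2$. Hence $C_j\ge\Delta/(Kb)$, and Proposition~\ref{prop:ach} applies.

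For $b<\frac12$, take $\Delta=2b$ and $P_t=\{t/\Delta\}$. The density is again $2b$, and $t/\Delta\ge t$, so the same argument applies. For $b>2$, use the code for $b=2$.
\end{proof}

The optimal scheme has a simple interpretation. Each source bit is sent either once, or twice at complementary depths of the two blocks. Neither analog transmission nor coding across refinement layers improves the exponent.

\section{Concluding Remarks}
The method that proves the optimality of superposition coding in SMDC extends to fading channels once subsets are replaced by randomly oriented subspaces with depths. It gives the diversity-embedding region for two messages over any single-block multiple-antenna channel, and for any number of messages over two scalar blocks. It also gives the exact distortion exponent of two scalar blocks, and the exponent of every block-fading channel to within $M+N-1$.

Two questions remain open. We have not found the embedding region at general diversity orders for three or more messages with $m\ge2$, or for the other multi-block channels. We have also not found the exact distortion exponent at intermediate bandwidth ratios when $m\ge2$ or $L\ge3$, nor for two blocks with more than one antenna at either end. Theorem~\ref{thm:prof} gives outer bounds in all these cases, but we do not know whether superposition coding meets them.

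\appendix
\section{Proof of Theorem~\ref{thm:prof}}\label{app}
For a tuple $\Gamma=(\Gamma_1,\ldots,\Gamma_L)$ of positive semidefinite $M\times M$ matrices, let $Y_\Gamma:=(\Gamma_l^{1/2}X_l+Z_l')_l$, where the $Z_l'$ are independent standard Gaussian noises. Fix $j$ and put
\[
\cI(\Gamma):=\frac{I(X;Y_\Gamma|A_j)}{T\log\rho}.
\]
We use two facts.

First, observing $Y_{\Gamma+B}$ is equivalent to observing $Y_\Gamma$ and $Y_B$ with independent noises. Hence
\begin{equation}
\cI(\Gamma+B)-\cI(\Gamma)=\frac{I(X;Y_B|Y_\Gamma,A_j)}{T\log\rho}.\label{eq:inc}
\end{equation}
This is nonnegative. It is nonincreasing in $\Gamma$, because conditioning reduces the entropy of $Y_B$.

Second, suppose that $B$ equals $\beta vv^*$ in block $l$ and vanishes in the other blocks, and that $\Gamma_l\succeq\gamma vv^*$. From $Y_\Gamma$ one can predict $\sqrt\beta\,v^*X_l$ plus unit noise with mean-square error $1+\beta/\gamma$ per entry. So \eqref{eq:inc} is at most $\log_\rho(1+\beta/\gamma)$. Applying this to one eigenvector at a time gives
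\begin{equation}
\cI(\kappa\Gamma)\le\cI(\Gamma)+LM\log_\rho\kappa,\qquad\kappa\ge1.\label{eq:scale}
\end{equation}

Let $U_1,\ldots,U_L$ be independent Haar-distributed $M\times M$ unitary matrices, with columns $u_{l,i}$. Define
\[
\Gamma_l(x):=\sum_{i=1}^m\rho^{x_{l,i}}u_{l,i}u_{l,i}^*,\qquad h_j^\rho(x):=\E_U\,\cI(\Gamma(x)).
\]
The two facts show that $h_j^\rho$ satisfies (P1) and (P2). Haar invariance makes it symmetric in the modes of each block. The power constraint gives $0\le h_j^\rho(0)\le LM\log_\rho2$. By the Arzel\`a--Ascoli theorem, all the $h_j^\rho$ converge along a common sequence $\rho\to\infty$. Call the limits $h_j$.

To prove (P3), consider two modes of one block, with directions $u,u'$ and SNRs $a\ge a'$. Put $t:=\rho^\delta$. Choose $\vartheta\in(0,\pi/4]$ with $\sin^2\vartheta=a'/(2a)$, and set
\[
v:=u\cos\vartheta+u'\sin\vartheta,\qquad v':=-u\sin\vartheta+u'\cos\vartheta.
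\]
Let $\Gamma=\Gamma(x)$, $B=ta\,uu^*$, and $B'=ta\,vv^*$. Since \eqref{eq:inc} is nonincreasing in $\Gamma$,
\begin{equation}
\cI(\Gamma+B)+\cI(\Gamma+B')\ge\cI(\Gamma+B+B')+\cI(\Gamma).\label{eq:sub}
\end{equation}

Denote the two modes by $1$ and $2$, and let $\tilde\Gamma(\cdot)$ be $\Gamma(\cdot)$ with $(u,u')$ replaced by $(v,v')$. We claim that
\begin{align}
\Gamma+B&\preceq2\,\Gamma(x+\delta\be_1),\label{eq:m1}\\
\Gamma+B'&\preceq4\,\tilde\Gamma(x+\delta\be_1),\label{eq:m2}\\
\Gamma+B+B'&\succeq\tfrac18\,\Gamma(x+\delta\be_1+\delta\be_2).\label{eq:m3}
\end{align}
Inequality \eqref{eq:m1} is immediate.

For \eqref{eq:m2}, the identity $u=v\cos\vartheta-v'\sin\vartheta$ gives $a\,uu^*\preceq2a\,vv^*+a'v'v'^*$. Also $a'u'u'^*\preceq a'(vv^*+v'v'^*)$. Adding these and $B'$ proves it.

For \eqref{eq:m3}, the identity $u'\sin\vartheta=v-u\cos\vartheta$ gives $B+B'\succeq\frac14ta'\,u'u'^*$. Averaging this with $B+B'\succeq ta\,uu^*$ proves it.

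The rotated frame is again Haar distributed. Substitute \eqref{eq:m1}--\eqref{eq:m3} into \eqref{eq:sub}, use \eqref{eq:scale}, average over $U$, and let $\rho\to\infty$. This gives
\[
2h_j(x+\delta\be_1)\ge h_j(x+\delta\be_1+\delta\be_2)+h_j(x),
\]
which is (P3).

Next, the Markov chain gives
\begin{equation}
h_{j-1}^\rho(x)-h_j^\rho(x)=\frac{\E_U\,I(A_j;Y_{\Gamma(x)}|A_{j-1})}{T\log\rho}.\label{eq:diff}
\end{equation}
This is nondecreasing in $x$ by data processing.

Given $H$, the actual output is equivalent to $Y_\Gamma$ with $\Gamma_l=\rho H_l^*H_l$. The eigenvectors of these matrices may be taken to be Haar distributed and independent of the eigenvalues. On $E_x$ we have $\rho H_l^*H_l\preceq\Gamma_l(x)$ with these eigenvectors. Hence the numerator in \eqref{eq:diff} is at least $I(A_j;Y|A_{j-1},H,E_x)$, and $h_{j-1}(x)-h_j(x)\ge\iota_j(x)$ for sorted $x$.

Finally, average each $h_j$ over the permutations of the blocks. This preserves (P1)--(P3) and the monotonicity of $h_{j-1}-h_j$. Since $d(x)$ is invariant under these permutations, the averaged functions are the required profiles. \qed

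\begin{thebibliography}{99}
\bibitem{JML} J.~Jiang, N.~Marukala, and T.~Liu, ``Symmetrical multilevel diversity coding and subset entropy inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1111.0689.
\bibitem{RYH} J.~R. Roche, R.~W. Yeung, and K.~P. Hau, ``Symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{YZ} R.~W. Yeung and Z.~Zhang, ``On symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{Han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol.~36, 1978.
\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{DT05} S.~N. Diggavi and D.~N.~C. Tse, ``Fundamental limits of diversity-embedded codes over fading channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.
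\bibitem{DT06} S.~N. Diggavi and D.~N.~C. Tse, ``On opportunistic codes and broadcast codes with degraded message sets,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2006.
\bibitem{DCDA} S.~N. Diggavi, A.~R. Calderbank, S.~Dusad, and N.~Al-Dhahir, ``Diversity embedded space-time codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{LMWA} J.~N. Laneman, E.~Martinian, G.~W. Wornell, and J.~G. Apostolopoulos, ``Source-channel diversity for parallel channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{CN} G.~Caire and K.~R. Narayanan, ``On the distortion SNR exponent of hybrid digital-analog space-time coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{GE06} D.~G\"und\"uz and E.~Erkip, ``Distortion exponent of parallel fading channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2006.
\bibitem{GE08} D.~G\"und\"uz and E.~Erkip, ``Joint source-channel codes for MIMO block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
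\bibitem{BNC} K.~Bhattad, K.~R. Narayanan, and G.~Caire, ``On the distortion SNR exponent of some layered transmission schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Oz} L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol.~59, 1980.
\bibitem{TMD} C.~Tian, S.~Mohajer, and S.~N. Diggavi, ``Approximating the Gaussian multiple description rate region under symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{TDS} C.~Tian, S.~N. Diggavi, and S.~Shamai, ``Approximate characterizations for the Gaussian source broadcast distortion region,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{DJ} A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
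\bibitem{EC} W.~H.~R. Equitz and T.~M. Cover, ``Successive refinement of information,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.
\bibitem{VW} V.~Vovk and R.~Wang, ``Combining $p$-values via averaging,'' \emph{Biometrika}, vol.~107, 2020.
\end{thebibliography}

\end{document}
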